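\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,array}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\algrenewcommand{\algorithmicrequire}{\textbf{Input:}}
\algrenewcommand{\algorithmicensure}{\textbf{Output:}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cstar}{c_\star}
\title{Short Proofs of Sublinear-Time and Semi-Streaming Bounds\\ for Path Cover and TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alipour and Nowzari~\cite{AN} proved that the optimum cost of a $(1,2)$-TSP instance can be estimated from above within factor $1.413184\ldots+\eps$ in $n^{2-\Omega_\eps(1)}$ time. We give a shorter proof, which also lowers the factor to $4/3+\eps$. A random vertex coloring shrinks Tutte's reduction from $2$-matching to matching to a graph on $O(n/\eps)$ vertices. Markov's inequality bounds the loss. The only external algorithm is the matching-size estimator already used in~\cite{AN}.

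We also reprove their deterministic semi-streaming guarantees: $2/3-\eps$ for weighted path cover and Max-TSP, $5/7-\eps$ for unweighted path cover, and $9/7+\eps+5/(7n)$ for $(1,2)$-TSP. Looking at the first vertex of each cycle replaces Rado's matroid theorem. One greedy scan replaces the third matching call, its auxiliary graph, and the Tutte--Berge formula.
\end{abstract}

\section{Introduction}
Throughout, $G=(V,E)$ is a simple graph with $n\ge3$ vertices. An edge set is a \emph{path cover} if it is acyclic and has maximum degree at most two. The largest size of a path cover is denoted $\rho(G)$. Under nonnegative edge weights $w$, the largest weight is denoted $\rho_w(G)$.

Two traveling salesman problems reduce to finding good path covers. In $(1,2)$-TSP, all distances are one or two, $G_1$ is the graph of pairs at distance one, and $\OPT_{12}$ is the least cost of a tour. Max-TSP asks for a heaviest tour in a complete graph with nonnegative weights. We consider two models of access to the input.

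\smallskip\noindent\textbf{Sublinear-time computation.}
The algorithm may query entries of the adjacency or distance matrix. It must estimate the optimum value in time polynomially smaller than $n^2$.

\smallskip\noindent\textbf{The semi-streaming model.}
The algorithm makes a few passes over an arbitrarily ordered edge list, has memory nearly linear in $n$, and must output a solution. A word holds $O(\log(n/\eps))$ bits and one input weight.

\subsection{Notation and conversion to tours}
Edge sets are viewed as spanning subgraphs, so their components include isolated vertices. The maximum size and weight of a matching are $\nu(G)$ and $\nu_w(G)$. A path cover is a union of two matchings, so $\rho_w(G)\le2\nu_w(G)$. A \emph{$2$-matching} is a set of distinct edges with maximum degree at most two, and $\nu_2(G)$ is the maximum size of one. The following facts are standard.

\begin{lemma}\label{lem:conversion}
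Every graph satisfies $\frac23\nu_2(G)\le\rho(G)\le\nu_2(G)$. In $(1,2)$-TSP, each path cover $F$ of $G_1$ extends to a tour of cost at most $2n-|F|$. Moreover,
\[
 \OPT_{12}\ge n,\qquad \nu_2(G_1)\ge2n-\OPT_{12},\qquad \rho(G_1)\ge2n-\OPT_{12}-1.
\]
\end{lemma}
\begin{proof}
A path cover is a $2$-matching. Conversely, removing one edge from each cycle of a $2$-matching leaves a path cover and loses at most a third of the edges. Concatenating the paths of $F$ gives a tour with $n$ edges, at least $|F|$ of which cost one. An optimum tour has exactly $2n-\OPT_{12}\le n$ edges of cost one. They form a $2$-matching, and removing at most one of them leaves a path cover.
\end{proof}

\subsection{Our results}
\noindent\textbf{Sublinear-time estimates.}
Put $\cstar=2(\sec1-\tan1)=0.5868\ldots$. The main theorem of Alipour and Nowzari~\cite{AN} estimates $\OPT_{12}$ from above within factor $2-\cstar+\eps$ in $n^{2-\Omega_\eps(1)}$ time. It rests on an estimate of $\rho(G)$ lying between $\cstar\rho(G)-\eps n$ and $\rho(G)$. Theorem~\ref{thm:main} proves both statements with $2/3$ in place of $\cstar$; see Table~\ref{tab:query}.

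Both proofs estimate the matching number of an implicit graph using~\cite{BKS}. The graph in~\cite{AN} excludes all cycles by means of a random vertex order. This creates many dependent conflicts between edges, whose cost is computed through a stationary process and Andr\'e's identity for alternating permutations. We allow cycles and pay for them with Lemma~\ref{lem:conversion}. Two adjacent edges then need conflict only with probability $1/k$, for a constant $k$ of our choice, and it suffices to discard one edge per conflict.

\begin{table}[htbp]
\centering\small
\caption{Estimating $(1,2)$-TSP cost from distance queries, for fixed $\eps$.}
\label{tab:query}
\begin{tabular}{@{}lll@{}}
\toprule
Source & Factor & Time\\\midrule
Chen, Kannan, and Khanna~\cite{CKK} & $13/8+\eps$ & $\widetilde O_\eps(n^{3/2})$\\
Behnezhad, Roghani, Rubinstein, and Saberi~\cite{BRRS} & $3/2+\eps$ & $\widetilde O_\eps(n)$\\
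The estimator of~\cite{BKS} applied to $G_1$ itself & $3/2+\eps$ & $n^{2-\Omega_\eps(1)}$\\
Alipour and Nowzari~\cite{AN} & $1.413184\ldots+\eps$ & $n^{2-\Omega_\eps(1)}$\\
Theorem~\ref{thm:main} & $4/3+\eps$ & $n^{2-\Omega_\eps(1)}$\\\bottomrule
\end{tabular}
\end{table}

\noindent\textbf{Semi-streaming algorithms.}
Improving on~\cite{AFM}, the paper~\cite{AN} also obtains ratios $2/3-\eps$ for weighted and $5/7-\eps$ for unweighted path cover, with corresponding tour bounds. We recover these guarantees within the same pass and space bounds.

In the weighted case, the algorithm, the statement of the cycle-compensation lemma, and the deduction of the ratio from that lemma are theirs. Our contribution is a direct proof of the lemma, without matroid ranks or Rado's theorem. In the unweighted case, we keep their first two matchings and their idea of joining components before opening cycles. We show that the joining can be done greedily in one pass. The analysis adapts a count for maximal path covers from~\cite[Appendix~C.3]{AN}. We do not revisit their results on the limits of particular algorithms.

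\smallskip\noindent\textbf{Further related work.}
Breaking the cycles of an optimum $2$-matching is a classical route to the ratios $2/3$ and $4/3$~\cite{FNW,MNW,PY}. The issue here is to estimate $\nu_2$ quickly. Tutte's gadget~\cite{Tutte} reduces $\nu_2$ to a matching number, but it has a vertex for each end of each edge. It can therefore have $\Theta(n^2)$ vertices, too many for a subquadratic algorithm. We use his gadget with one such vertex per color instead.

Separating the elements of an unknown solution by random colors is the idea of color-coding~\cite{AYZ}. Random hashing has been used to shrink matching instances in dynamic streams~\cite{AKLY}, and other randomized techniques carry parallel and streaming matching algorithms over to $b$-matchings~\cite{GGM}. For arbitrary metrics, Azarmehr and Behnezhad~\cite{AB} recently obtained a TSP estimate with factor below two in subquadratic time.

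\smallskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:query} contains the entire proof of the main theorem. Sections~\ref{sec:weighted}--\ref{sec:streaming} are independent of it and prove the streaming results. Section~\ref{sec:limits} states a limitation and an open question. No result of~\cite{AN} is assumed.

\section{Sublinear-time estimation through $2$-matchings}
\label{sec:query}

\subsection{A colored Tutte gadget}
Fix an integer $k\ge2$ and any map $\chi:V\to\{1,\ldots,k\}$, called a coloring. Define a graph $H_\chi$ on $(2k-2)n$ vertices as follows.
\begin{itemize}
\item Each $v\in V$ has $k$ \emph{ports} $(v,1),\ldots,(v,k)$ and $k-2$ \emph{absorbers}. Every absorber of $v$ is adjacent to every port of $v$.
\item Each $uv\in E$ is represented by one edge, its \emph{link}, between the ports $(u,\chi(v))$ and $(v,\chi(u))$.
\end{itemize}
Once $\chi$ is stored, an adjacency query to $H_\chi$ takes constant time and at most one query to $G$. Indeed, ports $(u,i)$ and $(v,j)$ are adjacent exactly when $i=\chi(v)$, $j=\chi(u)$, and $uv\in E$. No other adjacency depends on $G$.

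For a $2$-matching $Q$ of $G$, call a vertex \emph{bad} if it has two neighbors in $Q$ and they have the same color. Let $b_\chi(Q)$ count the bad vertices.

\begin{lemma}\label{lem:gadget}
For every coloring $\chi$ and every $2$-matching $Q$ of $G$,
\[
 |Q|-b_\chi(Q)\le\nu(H_\chi)-(k-2)n\le\nu_2(G).
\]
\end{lemma}
\begin{proof}
\emph{Lower bound.} Choose an edge of $Q$ at each bad vertex and discard the chosen edges. The links of the remaining edges share no port, and they use at most two ports of each vertex. Match the $k-2$ absorbers of each vertex to unused ports. The resulting matching has at least $|Q|-b_\chi(Q)+(k-2)n$ edges.

\emph{Upper bound.} Take a maximum matching $M$ of $H_\chi$ with as few links as possible. Suppose that an absorber $x$ of some vertex $v$ is unmatched. Since $v$ has more ports than absorbers, some port $p$ of $v$ is not matched to an absorber. Add $xp$ to $M$ and remove the link of $M$ at $p$, if there is one. This gives a larger matching, or an equally large one with fewer links, a contradiction.

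Thus $M$ consists of $(k-2)n$ edges at absorbers, together with links that use at most two ports of each vertex. These links represent distinct edges of $G$, which form a $2$-matching.
\end{proof}

\subsection{Estimating path-cover size and tour cost}
We apply the following result of Bhattacharya, Kiss, and Saranurak to $H_\chi$.

\begin{theorem}[{\cite[Theorem~1.3]{BKS}}]\label{thm:bks}
For each fixed $0<a<1$ there are $0<\xi(a)<1$ and a randomized algorithm with the following guarantee. Given adjacency-matrix access to any $N$-vertex graph $H$, it runs in $\widetilde O_a(N^{2-\xi(a)})$ time and, with probability at least $7/8$, outputs a number $z\in[\nu(H)-aN,\ \nu(H)]$.
\end{theorem}

\begin{algorithm}[H]
\caption{Estimating the maximum $2$-matching size}
\label{alg:query}
\begin{algorithmic}[1]
\Require Adjacency queries to $G$; accuracy $0<\eps<1$; confidence exponent $a_0>0$.
\Ensure An estimate $y$ of $\nu_2(G)$.
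\State Put $k=\lceil16/\eps\rceil$, and let $r$ be the least odd integer with $r\ge8a_0\ln n$.
\For{each of $r$ independent trials}
 \State Choose the colors $\chi(v)\in\{1,\ldots,k\}$ independently and uniformly.
 \State Run Theorem~\ref{thm:bks} on $H_\chi$ with $a=\eps/(4k)$, and record $z-(k-2)n$.
\EndFor
\State \Return the median $y$ of the recorded values.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main theorem]\label{thm:main}
For fixed $0<\eps<1$ and $a_0>0$, Algorithm~\ref{alg:query} uses $n^{2-\Omega_\eps(1)}$ time and queries. With probability at least $1-n^{-a_0}$, the value $s=\frac23y$ satisfies
\[
 \tfrac23\rho(G)-\eps n\le s\le\rho(G).
\]
If $G=G_1$ for a $(1,2)$-TSP instance, then on the same event $\widehat T=2n-s$ satisfies
\[
 \OPT_{12}\le\widehat T\le\bigl(\tfrac43+\tfrac23\eps\bigr)\OPT_{12}.
\]
\end{theorem}
\begin{proof}
\emph{Accuracy.} Fix a maximum $2$-matching $Q$ and consider one trial. Each vertex is bad with probability at most $1/k$. By Markov's inequality, $b_\chi(Q)\le8n/k\le\eps n/2$ with probability at least $7/8$. Given $\chi$, with probability at least $7/8$ we have $0\le\nu(H_\chi)-z\le2akn=\eps n/2$. By Lemma~\ref{lem:gadget}, the recorded value therefore lies in $[\nu_2(G)-\eps n,\ \nu_2(G)]$ with probability at least $3/4$. By Hoeffding's inequality, a majority of the trials land in this interval, except with probability at most $e^{-r/8}\le n^{-a_0}$. In that case the median $y$ lies in it too.

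\emph{Conversion.} Lemma~\ref{lem:conversion} now gives $\frac23(\rho(G)-\eps n)\le s\le\frac23\nu_2(G)\le\rho(G)$. For $G=G_1$, it also gives $\widehat T\ge2n-\rho(G_1)\ge\OPT_{12}$ and
\[
 \widehat T\le2n-\tfrac23(2n-\OPT_{12}-\eps n)
 =\tfrac23\OPT_{12}+\tfrac23(1+\eps)n
 \le\bigl(\tfrac43+\tfrac23\eps\bigr)\OPT_{12}.
\]

\emph{Running time.} Each of the $O(\log n)$ trials samples $n$ colors and runs the estimator on at most $2kn$ vertices, with constant overhead per query. Since $k$ and $a$ depend only on $\eps$, the total is $\widetilde O_{\eps,a_0}(n^{2-\xi(a)})=n^{2-\Omega_\eps(1)}$.
\end{proof}

\begin{remark}
The single choice $\eps=1/9$ already gives factor $38/27=1.4074\ldots<2-\cstar$. The factor of~\cite{AN} is thus attained with no error term and with the absolute exponent $2-\xi(1/5184)$. Their exponent for factor $2-\cstar+\eps$ is $2-\xi(\eps/8)$. It uses a coarser matching accuracy than ours when $\eps>1/648$, but the accuracy it needs tends to zero with $\eps$. Any explicit $\xi$ valid in Theorem~\ref{thm:bks} can be substituted in either bound.
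\end{remark}

\section{Weighted path cover from two matchings}
\label{sec:weighted}
Fix $0\le\delta<1$. As in~\cite{AN}, choose a matching $A$ of $G$ and then a matching $B$ of $G-A=(V,E\setminus A)$ such that
\begin{equation}\label{eq:calls}
 w(A)\ge(1-\delta)\nu_w(G),\qquad w(B)\ge(1-\delta)\nu_w(G-A).
\end{equation}
The cycles of $A\cup B$ are vertex-disjoint and alternate between $A$ and $B$. Each has at least two edges from each matching. Remove a lightest edge from every cycle, and let $\Lambda$ be the total weight removed. What remains is a path cover of weight
\[
 f=w(A)+w(B)-\Lambda,\qquad\text{where } w(A)\ge2\Lambda\text{ and }w(B)\ge2\Lambda.
\]
The next statement is the cycle-compensation lemma of~\cite{AN}.

\begin{lemma}\label{lem:compensation}
Every path cover $P$ of $G$ satisfies $2\nu_w(G-A)\ge w(P)-w(A)+\Lambda$.
\end{lemma}
\begin{proof}
Order the vertices by traversing the paths of $P$ one after another. Each vertex then has at most one later neighbor in $P$. Call a cycle of $A\cup B$ \emph{full} if all its $A$-edges belong to $P$. Form $R$ from $P\setminus A$ by adding, for each full cycle, the $B$-edge $uv$ at the first vertex $u$ of that cycle.

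The $A$-edge at $u$ belongs to $P$ and leads to a later vertex. Hence $u$ has no later neighbor in $P\setminus A$. It follows that $uv$ is a new edge, and that every vertex still has at most one later neighbor in $R$. The first vertex of a cycle in $R$ would have two, so $R$ is acyclic. Also, $u$ and $v$ each lose an $A$-edge of $P$ and gain one $B$-edge, so no degree exceeds two. Thus $R$ is a path cover of $G-A$, and
\[
 2\nu_w(G-A)\ge w(R)=w(P)-w(A)+w(A\setminus P)+w(\text{added edges}).
\]
Each full cycle contains an added edge, and each other cycle contains an edge of $A\setminus P$. The last two terms therefore sum to at least $\Lambda$.
\end{proof}

\begin{theorem}\label{thm:weighted}
Under~\eqref{eq:calls},
\begin{equation}\label{eq:surplus}
 3f\ge2(1-\delta)\rho_w(G)+\bigl(w(B)-2\Lambda\bigr).
\end{equation}
In particular, $f\ge\frac23(1-\delta)\rho_w(G)$.
\end{theorem}
\begin{proof}
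We have $2w(A)\ge(1-\delta)\rho_w(G)$. Since $w(A)\ge\Lambda$, Lemma~\ref{lem:compensation} gives $2w(B)\ge(1-\delta)\rho_w(G)-w(A)+\Lambda$. Insert these two bounds into
\[
 3f=2w(A)+\bigl(2w(B)+w(A)-\Lambda\bigr)+\bigl(w(B)-2\Lambda\bigr).\qedhere
\]
\end{proof}

\section{Unweighted path cover by greedy merging}
\label{sec:unweighted}
Now let all weights be one, so that $\Lambda$ counts the cycles of $A\cup B$. In a $2$-matching, call a vertex \emph{internal} if it has degree two and its component is a path. Vertices on cycles are not internal.

\begin{algorithm}[H]
\caption{Two matchings and one merging scan}
\label{alg:merge}
\begin{algorithmic}[1]
\Require The edge stream of $G$; matchings $A,B$ satisfying~\eqref{eq:calls}.
\Ensure A path cover $F$.
\State $Q\gets A\cup B$.
\For{each edge $uv$ in the stream}
 \If{$u,v$ lie in different components of the current $Q$ and neither is internal}
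  \State For each $x\in\{u,v\}$ on a cycle of $Q$, remove one cycle edge at $x$.
  \State Add $uv$ to $Q$.
 \EndIf
\EndFor
\State \Return the set $F$ obtained from $Q$ by removing one edge of each remaining cycle.
\end{algorithmic}
\end{algorithm}

Each accepted edge merges two components into a single path. Hence $Q$ remains a $2$-matching, no cycle is created, and internal vertices stay internal. The size of a path cover is $n$ minus its number of components. So if $j$ edges are accepted, then $|F|=f+j$.

\begin{theorem}\label{thm:unweighted}
The output of Algorithm~\ref{alg:merge} satisfies $|F|\ge\frac{5-4\delta}{7}\rho(G)$.
\end{theorem}
\begin{proof}
Let $i$ be the number of internal vertices of $Q$ after the scan.

\emph{Bounding the optimum.} After the scan, every edge of $G$ with no internal endpoint lies within one component of $Q$; otherwise it would have been accepted on arrival. The $n-i$ non-internal vertices are divided among the $n-|F|$ components, and each component contains at least one. An acyclic edge set thus has at most $(n-i)-(n-|F|)=|F|-i$ edges with no internal endpoint. A path cover has at most $2i$ further edges. Hence
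\begin{equation}\label{eq:maximal}
 \rho(G)\le|F|+i.
\end{equation}

\emph{Counting internal vertices.} Let $\Phi$ be the number of degree-two vertices of $Q$ minus four times its number of cycles. Initially every degree-two vertex meets $B$, so $\Phi\le2|B|-4\Lambda$. Consider an endpoint of an accepted edge. If it lies in a path component, that component gains at most one degree-two vertex. If it lies on a cycle, the component loses one degree-two vertex and the cycle disappears, which raises $\Phi$ by three. Each accepted edge therefore raises $\Phi$ by at most six. The surviving cycles have at least four vertices each, so after the scan
\begin{equation}\label{eq:internal}
 i\le\Phi\le2(|B|-2\Lambda)+6j.
\end{equation}

\emph{Combining the bounds.} By \eqref{eq:maximal}, \eqref{eq:internal}, and~\eqref{eq:surplus},
\[
 \rho(G)\le|F|+6f-4(1-\delta)\rho(G)+6j=7|F|-4(1-\delta)\rho(G).\qedhere
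\]
\end{proof}

\begin{remark}
A different greedy rule is studied in~\cite[Appendix~E]{AN}, where its worst-case ratio is placed between $7/10$ and $17/24<5/7$. That rule joins each component at most once and opens all cycles before any further additions. Algorithm~\ref{alg:merge} lets a component merge repeatedly and keeps each cycle closed until it is used. This is what makes~\eqref{eq:maximal} hold with no charge for the unused cycles.
\end{remark}

\section{Semi-streaming implementations}
\label{sec:streaming}
The matchings in~\eqref{eq:calls} are supplied by the algorithm of Huang and Su.

\begin{theorem}[{\cite[Theorem~1.2]{HS}}]\label{thm:hs}
For $0<\delta<1$ and edge weights in $\{1,\ldots,W\}$, a matching of weight at least $(1-\delta)\nu_w(G)$ can be found deterministically in $\poly(1/\delta)$ passes with $O(n\log(2W)\poly(1/\delta))$ words.
\end{theorem}

To compute $B$, store $A$ and skip its edges in the stream. All later steps keep only a $2$-matching, which takes $O(n)$ words.

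\begin{corollary}\label{cor:streaming}
For $0<\eps<1/3$, deterministic algorithms using $\poly(1/\eps)$ passes and $O(n\log(n/\eps)\poly(1/\eps))$ words achieve:
\begin{enumerate}
\item ratio $5/7-\eps$ for unweighted path cover and factor $9/7+\eps+5/(7n)$ for $(1,2)$-TSP;
\item ratio $2/3-\eps$ for weighted path cover and for Max-TSP.
\end{enumerate}
\end{corollary}
\begin{proof}
\emph{Unit weights.} Take $\delta=7\eps/4$ in Theorem~\ref{thm:unweighted} to obtain ratio $\lambda=5/7-\eps$. On $G_1$, Lemma~\ref{lem:conversion} turns the output into a tour of cost at most
\[
 2n-\lambda(2n-\OPT_{12}-1)=\lambda\OPT_{12}+2(1-\lambda)n+\lambda
 \le(2-\lambda+\lambda/n)\OPT_{12}.
\]

\emph{General weights.} We round as in~\cite{AN}. Put $\delta=1/\lceil2/\eps\rceil$ and find the largest weight $w_{\max}$ in one pass. We may assume $w_{\max}>0$. Round each weight down to a multiple of $\tau=\delta w_{\max}/n$. A path cover or tour loses at most $n\tau=\delta w_{\max}$. This is at most a $\delta$ fraction of the respective optimum, because a heaviest edge belongs to some feasible solution. In units of $\tau$, the rounded weights are integers at most $n/\delta$, and the matching calls can ignore zero weights. Theorems~\ref{thm:weighted} and~\ref{thm:hs} give a path cover of weight at least $\frac23(1-\delta)^2\rho_w(G)\ge(\frac23-\eps)\rho_w(G)$.

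\emph{Max-TSP.} An optimum tour without its lightest edge is a path cover with at least a $1-1/n$ fraction of its weight. If $n\ge1/\delta$, any tour containing our path cover thus has ratio at least $\frac23(1-\delta)^3\ge\frac23-\eps$. If $n<1/\delta$, store all rounded weights in $O(n/\delta)$ words and enumerate the tours. This gives ratio at least $1-\delta$.
\end{proof}

The unweighted algorithm makes two matching calls on $n$ vertices and one further pass, and any matching routine may be used. With the routine in Terao's recent preprint~\cite{Terao}, it takes $O(\eps^{-2})$ passes and $O(n\eps^{-2})$ words.

\section{Limits and open questions}
\label{sec:limits}
No estimate that depends only on $n$ and $\nu_2(G_1)$ has factor below $4/3$. To see this, let $n\ge6$ be divisible by three. An $n$-cycle and a union of $n/3$ disjoint triangles both have $\nu_2=n$, while their optimum tour costs are $n$ and $4n/3$.

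Can the maximum size of a \emph{triangle-free} $2$-matching be estimated to additive error $\eps n$ in $n^{2-\Omega_\eps(1)}$ time? Breaking cycles would then lose only a quarter of the edges, and the proof of Theorem~\ref{thm:main} would give factor $5/4+\eps$.

\end{document}
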